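\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{nrmk}{Remark on notation}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathbb N}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ff}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\lra}{\leftrightarrow}

\begin{document}

\title[A short proof for distances in critical networks]
{A short proof for distances in preferential attachment networks at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}
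\maketitle

\begin{quote}
{\small {\bf Abstract:}
Dereich, M\"onch and M\"orters showed that, for a concave attachment rule
$f(k)=\frac k2+(\frac\alpha2+o(1))\frac k{\log k}$, two random vertices in the largest
component of a preferential attachment network of size $N$ are at distance
$(\frac1{1+\alpha}+o(1))\frac{\log N}{\log\log N}$. We give a short and self-contained proof
of this theorem. Harris' inequality reduces the growth of neighbourhoods to a graph with
independent edges, in which we explore from a single old vertex. Together with the lower bound
this places a positive proportion of the vertices in a narrow range of distances from that
vertex. An edge insertion argument then extends the upper bound to almost the whole component.
The proof needs no local limit, no dense core and no prior information on the giant component.}
\end{quote}

\vspace{0.3cm}
{\footnotesize\noindent\emph{MSc Classification:} Primary 05C82, Secondary 05C80, 60C05.}

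\section{Background and Motivation}

\noindent
Typical distances in {\bf preferential attachment networks} of size $N$ depend on the power law
exponent $\tau$ of the degrees. They are of order $\log\log N$ for $2<\tau<3$ and of order
$\log N$ for $\tau>3$, see \cite{DHH10,DMM12} and, for the exact constant in the latter regime
for models with fixed outdegree, van der Hofstad and Zhu~\cite{HZ25}. At the critical value
$\tau=3$, Bollob\'as and Riordan~\cite{BR04} found distances $(1+o(1))\log N/\log\log N$ in the
Barab\'asi--Albert model.
\medskip

Dereich, M\"onch and M\"orters~\cite{DMM17} discovered that the constant in this law responds to
logarithmic corrections in the attachment rule. Their main theorem, for the nonlinear model of
Dereich and M\"orters~\cite{DM09}, identifies the constant as $1/(1+\alpha)$, where $\alpha$
measures the size of the correction. The lower bound is a first moment estimate, and most of
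their work goes into the upper bound. They start from two typical vertices and use the branching
random walk approximation of~\cite{DM13} to get the explorations under way. They then follow
these along a recursively defined sequence of truncation levels, controlling at each step the
effect of all previously inspected pairs on the degree evolutions. Finally they join both
explorations to a core of old vertices, whose diameter is bounded by a separate argument. We are
not aware of any other proof.
\medskip

The purpose of this paper is to show that these steps can be avoided. We remove the dependence
between edges once, before any exploration starts, at the price of discarding half of the
vertices. We then explore from an \emph{old} vertex, where neighbourhoods are large from the first
step and Chebyshev's inequality is sufficient. This reaches only a positive proportion of the
vertices. The remaining ones are handled by a counting argument, in which the \emph{lower} bound
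on distances is used to prove the \emph{upper} bound.

\section{Statement of the main result}

\noindent
Fix a concave \emph{attachment rule} $f\colon\NN_0\to(0,\infty)$. The graphs $\Gg_N$, with vertex
sets $[N]=\{1,\dots,N\}$, are built by adding one vertex at a time. We write $v\lra w$ if $v$ and
$w$ are adjacent, and $\Zz[v,n]=\#\{w\in(v,n]\colon v\lra w\}$ for the \emph{indegree} of $v$ at
time $n\geq v$. Given $\Gg_n$, the vertex $n+1$ is joined to each $v\in[n]$ independently with
probability
$$\frac{f(\Zz[v,n])}{n}\wedge1.$$
Thus the \emph{degree evolutions} $(\Zz[v,n])_{n\geq v}$, $v\in\NN$, are independent Markov
chains, and they determine the network. Let $d_N$ be the graph distance in $\Gg_N$ and $\Cc_N$ the
largest connected component, with ties broken in any way.

\begin{theorem}[{\cite[Theorem 1]{DMM17}}]\label{thm}
Suppose that $f$ is concave and, for some $\alpha\geq0$,
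\begin{equation}\label{eq:f}
f(k)=\frac k2+\frac\alpha2\,\frac k{\log k}+o\Big(\frac k{\log k}\Big).
\end{equation}
If $U,V$ are independent and uniformly chosen vertices of $\Cc_N$, then
$$\frac{d_N(U,V)}{D_N}\longrightarrow1\ \text{ in probability, where }\
D_N:=\frac1{1+\alpha}\,\frac{\log N}{\log\log N}.$$
\end{theorem}

\noindent
The theorem is stated in \cite{DMM17} for $\alpha>0$, and the case $\alpha=0$ requires no extra
work here. We do not revisit the companion result of that paper on the Norros--Reittu model.
Besides elementary moment and martingale estimates we use only \emph{Harris'
inequality}~\cite{Ha60}: two events that are both decreasing in a finite family of independent
real random variables satisfy $\PP(A\cap B)\geq\PP(A)\PP(B)$.
\medskip

Several ingredients have earlier sources. The path counting in Section~\ref{sec:lower} follows
\cite{DMM17}. So does the idea of measuring a set by its \emph{score}, which grows by a factor of
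about $(\log N)^{1+\alpha}$ per step. Our martingales are multiplicative versions of the one in
\cite[Lemma~2.1]{DM09}, built from products which appear in \cite{DM13} as Laplace transforms.
Restricting attention to vertices whose degree is not atypically small is a familiar device, see
for example \cite{JM17}, and comparisons of preferential attachment with independent edge models
go back to Bollob\'as and Riordan~\cite{BR04b}. Section~\ref{sec:insert} is a finite energy
argument of the kind used in percolation~\cite{NS81,BK89}. Shortest paths are also used to count
the preimages of a local modification by Addario-Berry, Reed and Yap~\cite{ARY26}, for graphs with
given degrees. Du, Gong, Li and Zhu~\cite{DGLZ25} pass from a bound on the median distance to a
bound for all pairs by a different method, based on sprinkling. We have not seen the use of the
lower bound in Proposition~\ref{prop:window} elsewhere.

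\begin{nrmk}
Constants $c,C,c_0,\eta,\rho_*,n_0$ are positive and depend only on $f$. We abbreviate $D=D_N$,
so that $(\log N)^{(1+\alpha)D}=N$. Intervals such as $(x,y]$ denote sets of integers when they
refer to vertices.
\end{nrmk}

\section{Proof of the lower bound}\label{sec:lower}

\subsection{Martingales for the degree evolutions}

By concavity and \eqref{eq:f}, the increments $\Delta f(k)=f(k+1)-f(k)$ are nonincreasing with
limit $\frac12$. In particular $f$ is increasing and $\frac12\leq\Delta f(k)\leq\Delta f(0)$. Fix
$n_0\in\NN$ with $f(n)\leq\frac34n$ for all $n\geq n_0$. As $\Zz[v,n]\leq n$, we have
\begin{equation}\label{eq:n0}
f(\Zz[v,n])/n\leq\tfrac34\quad\text{ for }n\geq v\vee n_0,
\end{equation}
so the truncation at one plays no role from time $n_0$ on. For $\theta>-f(0)$ and $k\in\NN_0$ put
$$h_\theta(k)=\prod_{j=0}^{k-1}\Big(1+\frac\theta{f(j)}\Big),\qquad h=h_1,\qquad
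\psi(k)=\frac{f(k)}{\sqrt{h(k)}}.$$

\begin{lem}[Degree martingales]\label{lem:h}\
\begin{enumerate}
\item[(i)] For fixed $\theta$, the ratio $h_\theta/h^\theta$ is bounded away from zero and
infinity.
\item[(ii)] The function $\psi$ is increasing. Moreover, $h(k)=k^{2+o(1)}$ and
$\psi(k)=(\log k)^{\alpha+o(1)}$.
\item[(iii)] For $n\geq v\vee n_0$,
$$\EE\big[h_\theta(\Zz[v,n+1])\,\big|\,\Gg_n\big]=\Big(1+\frac\theta n\Big)h_\theta(\Zz[v,n]).$$
If $\theta>0$, this holds with `$\leq$' for all $n\geq v$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\sum_jf(j)^{-2}<\infty$, we have $\log h_\theta(k)=\theta\sum_{j<k}1/f(j)+O(1)$, which
gives~(i). By \eqref{eq:f},
$$\frac1{f(j)}=\frac2j-\frac{2\alpha+o(1)}{j\log j},\quad\text{ and hence }\quad
\log h(k)=2\log k-(2\alpha+o(1))\log\log k.$$
This gives the asymptotics in (ii). Monotonicity follows from
$$\Big(\frac{f(k+1)}{f(k)}\Big)^2\geq\Big(1+\frac1{2f(k)}\Big)^2>1+\frac1{f(k)}
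=\frac{h(k+1)}{h(k)}.$$
For (iii), multiply the increment $h_\theta(k+1)-h_\theta(k)=\theta h_\theta(k)/f(k)$ by the jump
probability $(f(k)/n)\wedge1$ and use \eqref{eq:n0}.
\end{proof}

\subsection{Counting short paths}

\begin{lem}[Probability of a path]\label{lem:path}
There is a sequence $\Psi_N=(\log N)^{\alpha+o(1)}$ such that, for distinct
$v_0,\dots,v_l\in[N]$,
$$\PP(v_0\lra v_1\lra\cdots\lra v_l)\leq\prod_{i=1}^l\frac{\Psi_N}{\sqrt{v_{i-1}v_i}}.$$
\end{lem}

\begin{proof}
Let $\beta=1+1/f(0)$ and $\Psi_N=\sqrt{2\beta}\,\psi(N)$. Fix $v$ and put $Y_n=h(\Zz[v,n])/n$.
By Lemma~\ref{lem:h}(iii) this is a supermartingale. It satisfies $Y_v=1/v$ and
$Y_{n+1}\leq\beta Y_n$. For $v<w\leq N$,
$$\PP(v\lra w\,|\,\Gg_{w-1})\leq\frac{\psi(N)\sqrt{h(\Zz[v,w-1])}}{w-1}
\leq\psi(N)\sqrt{2Y_{w-1}/w}.$$
By Jensen's inequality,
\begin{equation}\label{eq:edge}
\PP(v\lra w\,|\,\Gg_u)\leq\psi(N)\sqrt{2Y_u/w}\quad\text{ for }v\leq u<w\leq N.
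\end{equation}
Taking $u=v$ yields $\PP(v\lra w)\leq\Psi_N/\sqrt{vw}$. For $v<u<w$, two applications of
\eqref{eq:edge} yield
$$\PP(u\lra v\lra w)\leq\psi(N)\,\EE\Big[\one\{v\lra u\}\sqrt{2\beta Y_{u-1}/w}\Big]
\leq\frac{2\sqrt\beta\,\psi(N)^2}{\sqrt{uw}}\,\EE Y_{u-1}\leq\frac{\Psi_N^2}{\sqrt{uv}\sqrt{vw}}.$$
Now group the edges of the path by their older endpoint. Each group has one or two edges, and
different groups depend on different degree evolutions, so they are independent.
\end{proof}

\begin{prop}[Few short connections]\label{prop:lower}
For fixed $\delta\in(0,\frac12)$ and $z\in\NN$,
\begin{align}
\EE\,\#\big\{w\in[N]\colon d_N(z,w)\leq(\tfrac12-\delta)D\big\}&=o(N),\label{eq:low1}\\
\EE\,\#\big\{(v,w)\in[N]^2\colon d_N(v,w)\leq(1-\delta)D\big\}&=o(N^2).\label{eq:low2}
\end{align}
\end{prop}

\begin{proof}
Sum the bound of Lemma~\ref{lem:path} over the inner vertices of the path. Each contributes a
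factor $\sum_{u\leq N}1/u\leq1+\log N$. Hence, for fixed $t>0$ and uniformly in $v\neq w$,
$$\PP\big(d_N(v,w)\leq tD\big)\leq\frac1{\sqrt{vw}}\sum_{1\leq l\leq tD}
\big(\Psi_N(1+\log N)\big)^l\leq\frac{N^{t+o(1)}}{\sqrt{vw}}.$$
Both claims follow, as $\sum_{w\leq N}w^{-1/2}\leq2\sqrt N$.
\end{proof}

\noindent
The lower bound in Theorem~\ref{thm} follows from \eqref{eq:low2} once we know that $\Cc_N$ has
linear size. This will be a by-product of the next section.

\section{Proof of the upper bound}

\noindent
We show that most vertices of $\Cc_N$ are within distance about $D/2$ of one old vertex. There
are three steps.
\begin{itemize}
\item The network dominates a graph $\Hh_N$ with conditionally independent edges, see
Proposition~\ref{prop:dom}.
\item In $\Hh_N$, a ball of radius $(\frac12+o(1))D$ around an old vertex has linear size, see
Proposition~\ref{prop:ball}.
\item A vertex in a large component of $\Gg_N$ is unlikely to be much further away than this, see
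Proposition~\ref{prop:window}.
\end{itemize}

\subsection{Comparison with independent edges}

\begin{lem}[Lower envelope]\label{lem:good}
There is a nondecreasing function $\lambda\colon[1,\infty)\to(0,\infty)$ with
$\lambda(x)=(\log x)^{\alpha+o(1)}$ as $x\to\infty$ such that, for every $v\geq n_0$, with
probability at least $\frac12$,
\begin{equation}\label{eq:good}
\frac{f(\Zz[v,w-1])}{w-1}\geq q(v,w):=\frac{\lambda(w/v)}{\sqrt{vw}}\quad\text{ for all }w>v.
\end{equation}
\end{lem}

\begin{proof}
Let $\theta=\frac12(f(0)\wedge1)$. By Lemma~\ref{lem:h}(iii),
$$M_n=h_{-\theta}(\Zz[v,n])\prod_{i=v}^{n-1}\Big(1-\frac\theta i\Big)^{-1},\quad n\geq v,$$
is a positive martingale with $M_v=1$. By the maximal inequality, $\sup_nM_n\leq2$ with
probability at least $\frac12$. The product is at least $(n/v)^\theta$, so on this event
Lemma~\ref{lem:h}(i) gives
$$h(\Zz[v,w-1])\geq c_0\,w/v\quad\text{ for all }w>v,$$
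with a suitable constant $c_0$. Put $k(x)=\min\{k\colon h(k)\geq c_0x\}$ and
$\lambda(x)=\sqrt{c_0}\,\psi(k(x))$. As $f=\psi\sqrt h$ and $\psi$ is increasing, the last display
implies $f(\Zz[v,w-1])\geq\lambda(w/v)\sqrt{w/v}$ and hence \eqref{eq:good}. The asymptotics of
$\lambda$ follow from Lemma~\ref{lem:h}(ii), since $k(x)=x^{1/2+o(1)}$.
\end{proof}

Note that $q(v,w)\leq\frac34$ for $n_0\leq v<w$, by \eqref{eq:n0} and \eqref{eq:good}. Let
$\Gamma$ be a random set containing each integer $v\geq n_0$ independently with probability
$\frac12$. Given $\Gamma$, let $\Hh_N$ be the graph on $[N]$ in which any two vertices $v<w$ of
$\Gamma$ are joined independently with probability $q(v,w)$, and which has no other edges.

\begin{prop}[Stochastic domination]\label{prop:dom}
If a set $\mathcal A$ of graphs on $[N]$ is closed under adding edges, then
$\PP(\Gg_N\in\mathcal A)\geq\PP(\Hh_N\in\mathcal A)$.
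\end{prop}

\begin{proof}
Take independent uniform variables $\omega(v,w)\in[0,1]$, $v<w\leq N$, independent of $\Gamma$.
Construct $\Gg_N$ by declaring $v\lra w$ if $\omega(v,w)\leq f(\Zz[v,w-1])/(w-1)$. As $f$ is
increasing, induction on $n$ shows that $\Zz[v,n]$ is a nonincreasing function of
$\omega(v,\cdot)$. Let
$$R_v=\{w\in(v,N]\colon v\lra w\},\qquad Q_v=\{w\in(v,N]\colon\omega(v,w)\leq q(v,w)\},$$
and put $R_v'=Q_v$ if $v\in\Gamma$ and $R'_v=\emptyset$ otherwise. We claim that
\begin{equation}\label{eq:row}
\PP(R_v\in\Ff)\geq\PP(R_v'\in\Ff)
\end{equation}
for every family $\Ff$ of subsets of $(v,N]$ which is closed under taking supersets. This is
trivial if $v<n_0$ or $\emptyset\in\Ff$. Otherwise let $E_v$ be the event that the inequality in
\eqref{eq:good} holds for all $w\in(v,N]$. On $E_v$ we have $Q_v\subset R_v$. Both $E_v$ and
$\{Q_v\in\Ff\}$ are decreasing in $\omega(v,\cdot)$, so by Harris' inequality
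$$\PP(R_v\in\Ff)\geq\PP\big(E_v\cap\{Q_v\in\Ff\}\big)\geq\tfrac12\,\PP(Q_v\in\Ff)
=\PP(R'_v\in\Ff).$$

The pairs $(R_v,R_v')$, $v\in[N]$, are independent. Replace $R_v$ by $R'_v$ for one $v$ at a time.
Conditioning on the other sets and using \eqref{eq:row}, we see that no replacement increases the
probability of $\mathcal A$. The edges of the final graph with both ends in $\Gamma$ form a copy
of $\Hh_N$.
\end{proof}

\subsection{Score growth around an old vertex}

The series $\sum_{w\geq n_0}(\one\{w\in\Gamma\}-\frac12)/w$ has independent centred terms with
summable variances, so it converges almost surely. Hence there is almost surely a finite
$x_0=x_0(\Gamma)$ with
\begin{equation}\label{eq:dense}
\sum_{w\in\Gamma\cap(x,\rho x]}\frac1w\geq\frac13\log\rho\quad\text{ for all }x\geq x_0,\
\rho\geq\e.
\end{equation}
Up to the end of the proof of Proposition~\ref{prop:ball} we condition on such a set $\Gamma$ and
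let $z=\min\Gamma$. The \emph{score} of $A\subset[N]$ is
$$\xi(A)=\sum_{v\in A}v^{-1/2}\leq2\sqrt{\#A}.$$
Let $B_r$ be the ball of radius $r$ around $z$ in $\Hh_N$, and put
$$S_r=\xi(B_r),\qquad\rho_r=(N/S_r^2)^{1/5},\qquad
g(\rho)=\tfrac1{48}\,\lambda(\rho)\log\rho,$$
with $B_{-1}=\emptyset$ and $S_{-1}=0$. Then $z^{-1/2}\leq S_r\leq2\sqrt N$ for $r\geq0$. The
function $g$ is nondecreasing and $g(\rho)=(\log\rho)^{1+\alpha+o(1)}$. Fix $\rho_*\geq\e$ such
that $g(\rho)\geq2$ and $\lambda(\rho)\leq\sqrt\rho$ for all $\rho\geq\rho_*$, and let
$\eta=1/(12\rho_*^5)$.

\begin{lem}[One step]\label{lem:step}
For all sufficiently large $N$ and all $r\geq0$, on the event
$\{S_r\geq2S_{r-1},\,\rho_r\geq\rho_*\}$,
$$\PP\big(S_{r+1}<g(\rho_r)S_r\,\big|\,B_0,\dots,B_r\big)\leq zN^{-1/10}.$$
\end{lem}

\begin{proof}
Write $s=S_r$ and $\rho=\rho_r$. The sphere $B_r\setminus B_{r-1}$ has score at least $s/2$.
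Split it into the vertices up to $N\rho^{-2}$ and those above. One of the two parts, say $A$, has
score at least $s/4$. If $A$ is the first part let $I=\Gamma\cap(N\rho^{-1},N]$, and otherwise
let $I=\Gamma\cap(N\rho^{-4},N\rho^{-3}]$. In both cases, for $v\in A$ and $w\in I$,
$$\frac{v\vee w}{v\wedge w}\geq\rho\qquad\text{ and }\qquad w>N\rho^{-4}=s^2\rho.$$
As $s^2\rho=s^{8/5}N^{1/5}\geq x_0$ for large $N$, we get $\sum_{w\in I}1/w\geq\frac13\log\rho$
from \eqref{eq:dense}. For $w\in I$ put
$$p_w=\frac{\lambda(\rho)s}{8\sqrt w}\leq\frac{\lambda(\rho)}{8\sqrt\rho}\leq\frac18.$$

The conditioning only involves pairs with an endpoint in $B_{r-1}$. Therefore the vertices
$w\in I\setminus B_r$ have a neighbour in $A$ independently, each with probability at least
$$1-\exp\big(-\lambda(\rho)\xi(A)/\sqrt w\big)\geq1-\e^{-2p_w}\geq p_w.$$
The vertices in $I\cap B_r$ belong to $B_{r+1}$ in any case. So $S_{r+1}$ stochastically dominates
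$X=\sum_{w\in I}J_w/\sqrt w$, where the $J_w$ are independent Bernoulli variables with means
$p_w$. We have
$$\EE X=\frac{\lambda(\rho)s}8\sum_{w\in I}\frac1w\geq2g(\rho)s\geq4s\qquad\text{ and }\qquad
\operatorname{Var}X\leq\sum_{w\in I}\frac{p_w}w\leq\frac{\EE X}{s\sqrt\rho}.$$
By Chebyshev's inequality,
$$\PP\big(X<g(\rho)s\big)\leq\frac4{s\sqrt\rho\;\EE X}\leq\frac1{s^2\sqrt\rho}
=s^{-9/5}N^{-1/10}\leq zN^{-1/10}.\qedhere$$
\end{proof}

\begin{prop}[A ball of linear size]\label{prop:ball}
For every $\delta>0$, with high probability, at least $3\eta N$ vertices are within distance
$(\frac12+\delta)D$ of $z$ in $\Hh_N$.
\end{prop}

\begin{proof}
Let $T=\inf\{r\geq0\colon\rho_r<\rho_*\}$ and say that step $r<T$ \emph{fails} if
$S_{r+1}<g(\rho_r)S_r$. Before the first failure the score at least doubles in each step. So the
first failure, if there is one, occurs at an index $r=O(\log N)$ to which Lemma~\ref{lem:step}
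applies. With probability $1-O(N^{-1/10}\log N)$ there is thus no failure, and we assume this from
now on.

Let $\bar\rho=\exp(\log N/(\log\log N)^2)$. A step $r<T$ with $\rho_r\geq\bar\rho$ multiplies the
score by at least $g(\bar\rho)=(\log N)^{1+\alpha+o(1)}$. As the score stays between $z^{-1/2}$
and $2\sqrt N$, there are at most $(\frac12+o(1))D$ such steps. Each of the other steps has
$\rho_*\leq\rho_r<\bar\rho$ and divides $\rho_r$ by at least $2^{2/5}$, so their number is
$O(\log\bar\rho)=o(D)$. Hence $T\leq(\frac12+o(1))D$, and
$\#B_T\geq S_T^2/4>N/(4\rho_*^5)=3\eta N$.
\end{proof}

We now return to $\Gg_N$. For $\delta\in(0,\frac12)$ call a vertex $z\in[N]$
\emph{$\delta$-central} if at least $2\eta N$ vertices $y$ satisfy
\begin{equation}\label{eq:shell}
(\tfrac12-\delta)D<d_N(z,y)\leq(\tfrac12+\delta)D.
\end{equation}
It is important that $\eta$ does not depend on $\delta$.

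\begin{cor}[Central vertices]\label{cor:central}
For all $\delta\in(0,\frac12)$ and integers $m\geq n_0$,
$$\limsup_{N\to\infty}\PP\big(\text{no vertex in $[m]$ is $\delta$-central}\big)\leq2^{n_0-m}.$$
In particular, $\#\Cc_N\geq2\eta N$ with high probability.
\end{cor}

\begin{proof}
Let $\mathcal A$ be the set of graphs on $[N]$ in which some $z\in[m]$ has at least $3\eta N$
vertices within distance $(\frac12+\delta)D$. By Proposition~\ref{prop:dom},
Proposition~\ref{prop:ball} and Fatou's lemma,
$$\liminf_{N\to\infty}\PP(\Gg_N\in\mathcal A)\geq\PP(\min\Gamma\leq m)\geq1-2^{n_0-m}.$$
By \eqref{eq:low1} and Markov's inequality, with high probability no $z\in[m]$ has more than
$\eta N$ vertices within distance $(\frac12-\delta)D$. This proves the first claim, and the second
follows because $m$ is arbitrary.
\end{proof}

\subsection{Reaching the rest of the component}\label{sec:insert}

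For a graph $G$ on $[N]$ we write $d_G$ for its distance, which may be infinite, and $G+xy$ for
the graph obtained by adding the edge $\{x,y\}$.

\begin{lem}[Cost of an edge]\label{lem:insert}
There is $c>0$ such that, for all sufficiently large $N$, all graphs $G$ on $[N]$ and all distinct
nonadjacent vertices $x,y$ with $x\vee y>\eta N$,
$$\PP(\Gg_N=G+xy)\geq\frac cN\,\PP(\Gg_N=G).$$
\end{lem}

\begin{proof}
Assume that $x<y$ and $\eta N\geq n_0$. Both probabilities are products of transition
probabilities of the degree evolutions. They differ only in the factors for the evolution of $x$
from the step $y-1\to y$ on. In this step a factor of at most one is replaced by a factor of at
least $f(0)/N$. In every later step the indegree of $x$ is larger by one. This increases the
factor for a jump. The factor for staying put is at least $\frac14$ by \eqref{eq:n0}, and it
decreases by at most $\Delta f(0)/(\eta N)$. Altogether the product is multiplied by at least
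$$\frac{f(0)}N\Big(1-\frac{4\Delta f(0)}{\eta N}\Big)^N\geq\frac cN.\qedhere$$
\end{proof}

Suppose that $u$ lies in a large component but is far from a central vertex $z$. Then there are
many ways to insert a shortcut between $z$ and $u$. As the range of distances in \eqref{eq:shell}
is narrow, there are only few ways to undo this. The next proposition compares the two counts.

\begin{prop}[Distance to a central vertex]\label{prop:window}
Let $N$ be as in Lemma~\ref{lem:insert}, $\delta\in(0,\frac12)$, $K\in\NN$ and $z,u\in[N]$. Let
$F(z,u)$ be the event that $z$ is $\delta$-central, the component of $u$ has at least $K$
vertices, and $d_N(z,u)>(\frac12+\delta)D+K$. Then, with $C=1/(c\eta)$,
$$\PP\big(F(z,u)\big)\leq C\,\frac{2\delta D+1}K.$$
\end{prop}

\begin{proof}
Put $a=(\frac12-\delta)D$ and $b=(\frac12+\delta)D$, and regard $F=F(z,u)$ as a set of graphs on
$[N]$. Call a triple $(G,x,y)$ \emph{admissible} if
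$$G\in F,\qquad d_G(u,x)\leq K-1,\qquad a<d_G(z,y)\leq b,\qquad y>\eta N.$$
For every $G\in F$ there are at least $K$ choices of $x$ and at least $\eta N$ choices of $y$. An
admissible triple satisfies $d_G(z,x)>b+1$, so $x$ and $y$ are distinct and nonadjacent in $G$.
By Lemma~\ref{lem:insert},
\begin{equation}\label{eq:count}
c\eta K\,\PP(F)\leq\sum_{(G,x,y)\text{ admissible}}\PP(\Gg_N=G+xy).
\end{equation}
It remains to show that each graph $G'$ occurs at most $b-a+1=2\delta D+1$ times on the right.

If $G'$ occurs at all, then $z$ and $u$ are connected in $G'$, and we fix a shortest path
$(\pi_0,\dots,\pi_l)$ from $z$ to $u$ in $G'$. Let $(G,x,y)$ be any admissible triple with
$G+xy=G'$. Then
$$d_{G'}(z,u)\leq b+K<d_G(z,u)\qquad\text{ and }\qquad d_{G'}(z,x)\leq b+1<d_G(z,x).$$
By the first inequality the path uses the edge $\{x,y\}$, and so it visits $x$. By the second, its
initial segment from $z$ to $x$ also uses this edge, necessarily as its last one. Thus
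$(y,x)=(\pi_j,\pi_{j+1})$ for some $j$. The segment $(\pi_0,\dots,\pi_j)$ is a shortest path in
$G'$ and lies in $G$, whence $j=d_G(z,y)\in(a,b]$. The index $j$ determines $x$ and $y$, and hence
also $G$. As there are at most $b-a+1$ integers in $(a,b]$, the right hand side of
\eqref{eq:count} is at most $2\delta D+1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}}

Fix $\eps\in(0,\frac12)$. By Corollary~\ref{cor:central} and \eqref{eq:low2},
$$\PP\big(d_N(U,V)\leq(1-\eps)D\big)\leq\PP(\#\Cc_N<2\eta N)+\frac{o(N^2)}{(2\eta N)^2}
\longrightarrow0.$$

For the upper bound take $m\geq n_0$, $\delta\in(0,\eps)$ and $K=\lceil\eps D\rceil$. If $z$ is
$\delta$-central and $N$ is large, then $\#\Cc_N\geq2\eta N\geq K$. By
Proposition~\ref{prop:window},
$$\PP\big(z\text{ is $\delta$-central},\ d_N(z,U)>(\tfrac12+\delta)D+K\big)
\leq\frac1{2\eta N}\sum_{u=1}^N\PP\big(F(z,u)\big)\leq\frac{C\delta}{\eta\eps}+o(1),$$
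and the same holds for $V$. If both $U$ and $V$ are within distance $(\frac12+\delta)D+K$ of some
vertex $z$, then $d_N(U,V)\leq(1+5\eps)D$ for large $N$. A union bound over $z\in[m]$ and
Corollary~\ref{cor:central} therefore give
$$\limsup_{N\to\infty}\PP\big(d_N(U,V)>(1+5\eps)D\big)\leq2^{n_0-m}+\frac{2mC\delta}{\eta\eps}.$$
The left hand side depends on neither $\delta$ nor $m$. Letting first $\delta\downarrow0$ and then
$m\to\infty$ shows that it is zero, which completes the proof.\qed

\end{document}
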